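\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mI}{\mathrm{I}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}

\title{Sturm's theorem on the zeros of sums of eigenfunctions:\\
Courant's argument in order $2n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Keywords: Sturm theorem, Zeros of eigenfunctions, Chebyshev system,
Wronskian.\\[5pt]
\noindent MSC~2020: 34B24, 34C10, 34L10.

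\begin{abstract}
Sturm proved in 1836 that a nontrivial combination of the eigenfunctions
$h_m,\dots,h_n$ of a Sturm-Liouville operator $\hh$ has at most $(n-1)$
interior zeros, counted with multiplicities, and at least $(m-1)$ sign changes.
We give a short proof, based on the nonnegativity of the operator
$(\hh-\lambda_1)\cdots(\hh-\lambda_n)$. Cutting the combination off at a zero,
as in Courant's nodal domain theorem, shows that this zero has order less
than~$n$. Rolle's theorem then bounds the total number of zeros. Sturm's
oscillation theorem, on which the classical proofs rely, is not used, and is
obtained as a corollary.
\end{abstract}

\section{Introduction}\label{S-intro}

The first volume of Liouville's journal contains two memoirs by C.~Sturm
\cite{StA,StB} on the zeros of solutions of second order equations. For the
Dirichlet problem, their conclusions can be stated as follows, see
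\cite[Theorem~1.1]{BHG}.

\begin{theorem}[Sturm, 1836]\label{T-sturm}
Consider the problem
\begin{equation}\label{E-pb}
-y''+q\,y=\lambda\,y \ \text{ in } ]0,1[\,,\qquad y(0)=y(1)=0\,,
\end{equation}
where the potential $q$ is real and smooth in a neighborhood of $[0,1]$.
\begin{enumerate}
\item The eigenvalues are simple, and form a sequence
$\lambda_1<\lambda_2<\cdots$ tending to infinity. Corresponding real
eigenfunctions $h_1,h_2,\dots$ can be chosen orthonormal.
\item The number of zeros of $h_j$ in $]0,1[$ is $(j-1)$.
\item If $1\le m\le n$, and if $U=a_mh_m+\cdots+a_nh_n$ with real coefficients
which are not all zero, then
\begin{enumerate}
\item the multiplicities of the zeros of $U$ in $]0,1[$ add up to at most
$(n-1)$,
\item the number of sign changes of $U$ in $]0,1[$ is at least $(m-1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Assertion~1 is an instance of the spectral theorem, and Assertion~2 is the
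oscillation theorem. The heart of the matter is Assertion~3a. Sturm gave two
proofs of it, and Liouville \cite{Lio} gave another; the history is told by
P.~B\'erard and B.~Helffer in \cite{BHS}. Later, Kellogg \cite{Kel}, and
Gantmacher and Krein \cite{GK}, approached the question through determinants,
and Crum \cite{Cru} through Darboux transformations. Arnold \cite{Arn} reported
a suggestion of Gelfand, namely to view $\det\big(h_i(x_j)\big)$ as the ground
state of $n$ Fermions. B\'erard and Helffer \cite{BHG} turned this suggestion
into a proof of Assertion~3a.

The proof given here starts from a familiar observation. Write
$\hh=-\frac{d^2}{dx^2}+q$. If $h_1$ vanished at an interior point $c$, the
function equal to $h_1$ on $[0,c]$, and to $0$ on $[c,1]$, would have zero
energy for the nonnegative operator $\hh-\lambda_1$. It would then be an
eigenfunction vanishing on an interval, which is absurd. This is the simplest
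case of Courant's nodal domain argument \cite[Chap.~VI, \S\,6]{CH}. The argument
does not apply to a sum $U$ of eigenfunctions, because $U$ does not solve an
eigenvalue equation for $\hh$. However, $U$ lies in the kernel of
\[
A_n=(\hh-\lambda_1)\cdots(\hh-\lambda_n)\,,
\]
and this operator is again nonnegative. Since $A_n$ has order $2n$, one can cut
$U$ at a zero of order $n$ without creating energy. Such a zero therefore cannot
exist. A standard induction with Rolle's theorem turns this bound on the order
of \emph{one} zero into the bound on the \emph{total} number of zeros.

Section~\ref{S-earlier} compares this argument with earlier ones, and says which
ingredients are borrowed. Section~\ref{S-not} fixes the notation and recalls why
Assertion~1 holds. Section~\ref{S-cheb} contains the induction with Rolle's
theorem. In Section~\ref{S-sl}, we bound the order of a zero, and deduce
Assertions~3a, 3b and~2, as well as the determinant formula of \cite{BHG}.

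\section{Earlier proofs of Sturm's theorem}\label{S-earlier}

Nothing in this section is used in the sequel.\medskip

\emph{Sturm and Liouville.} The shortest proof we know of is Liouville's, as
presented in \cite[Section~2]{BHG}. Like Sturm's o.d.e.\ proof
\cite[Section~2]{BHS}, it has three parts. One first establishes the oscillation
theorem. One then shows that applying $\hh-\lambda_1$ to $U$ does not decrease
the number of zeros. Finally, one iterates infinitely many times, so that the
normalized iterates converge to an eigenfunction, and one checks that no zero is
lost in the limit, either by merging with another one or by escaping to an
endpoint. An appendix of \cite{BHS} is devoted to this limiting
argument.\smallskip

\emph{Gelfand, B\'erard and Helffer.} The proof in \cite{BHG} takes place in a
simplex of dimension~$n$. To reach multiple zeros, it determines the leading
term of the Slater determinant on every interior face, by means of Bers's
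theorem and of a division lemma for harmonic polynomials.\smallskip

\emph{Crum, Krein and Adler.} The work closest to ours is \cite{Cru}. For Robin
boundary conditions, Crum shows that the Wronskians $W(h_1,\dots,h_n)$ have no
interior zero, and deduces the upper bound from Rolle's theorem
\cite[\S\,6]{Cru}. To control the Wronskians, he starts from the oscillation
theorem, builds a chain of Sturm-Liouville problems with singular potentials,
and follows the zeros and the endpoint asymptotics of their eigenfunctions along
the chain. Krein \cite{Kre} and Adler \cite{Adl} treat more general sets of
eigenfunctions. Krein's sufficient condition is the nonnegativity of a
polynomial on the spectrum (we rely on the accounts of his note in
\cite{GG,Sam}). Products such as $A_n$ are also common in supersymmetric quantum
mechanics \cite{Sam}, where they are factorized by means of the
Wronskians.\medskip

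The present proof needs no oscillation or comparison theorem, no passage to the
limit in a number of zeros, no auxiliary eigenvalue problem, and no study of
zeros near the endpoints. It does use one fact which Liouville's proof does not,
namely Parseval's identity, and this comes with the usual proof of Assertion~1.

The contribution of this paper is the \emph{proof} of
Proposition~\ref{P-order}, which we have not found in the literature. Its
statement amounts to the nonvanishing of $W(h_1,\dots,h_n)$, and is known.
Cutting a solution at a zero is Courant's device, and is also classical in the
Jacobi theory of conjugate points. Lemma~\ref{L-rolle} goes back to P\'olya
\cite{Pol}, see also \cite[Chap.~XI]{KS}. The passage from Assertion~3a to
Assertion~3b is the orthogonality argument of Liouville and Rayleigh, see
\cite[Section~2]{BHG}.

\section{Notation and standard facts}\label{S-not}

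All functions are real valued. We write $\mI=]0,1[$, and we denote the inner
product of $L^2(\mI)$ by $\langle\cdot,\cdot\rangle$. A smooth function $f$
\emph{vanishes to order at least $k$} at $c$ if
$f(c)=\cdots=f^{(k-1)}(c)=0$. Zeros are always counted with multiplicities.

We view $\hh=-\frac{d^2}{dx^2}+q$ as a differential operator on
$C^\infty([0,1])$. Two integrations by parts give Green's formula,
\begin{equation}\label{E-green}
\langle \hh u,v\rangle=\langle u,\hh v\rangle
\quad\text{when $u$ and $v$ vanish at $0$ and $1$.}
\end{equation}

We take for granted the spectral theorem for \eqref{E-pb}, in the following form
\cite[Section~5.4]{Tes}: \emph{Assertion~1 holds, and the functions
$h_j\in C^\infty([0,1])$ form an orthonormal basis of $L^2(\mI)$.} Its proof
involves no information on zeros. For $\mu$ large, the Green operator of
$\hh+\mu$ is compact, self-adjoint, positive and injective, and hence has an
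orthonormal basis of eigenfunctions. The eigenvalues are simple because a
solution with $y(0)=0$ is determined by $y'(0)$.

For $n\ge1$, define
\[
E_n=\operatorname{span}(h_1,\dots,h_n)\,,\qquad
p_n(\lambda)=\prod_{j=1}^n(\lambda-\lambda_j)\,,\qquad A_n=p_n(\hh)\,.
\]
Then $p_n(\lambda_k)=0$ for $k\le n$, and $p_n(\lambda_k)>0$ for $k>n$. The
differential operator $A_n$ has order $2n$, smooth coefficients, and leading
coefficient $(-1)^n$. It annihilates $E_n$. By Cauchy's uniqueness theorem for
the equation $A_ny=0$,
\begin{equation}\label{E-cauchy}
\text{an element of $E_n$ which vanishes on a nonempty open interval is zero.}
\end{equation}

\section{Chebyshev systems}\label{S-cheb}

\begin{lemma}\label{L-rolle}
Let $f_1,\dots,f_n$ be smooth functions on $\mI$. Assume that, for each
$k\le n$, a combination $a_1f_1+\cdots+a_kf_k$ can vanish to order at least $k$
at a point of $\mI$ only if $a_1=\cdots=a_k=0$. Then a combination
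$F=a_1f_1+\cdots+a_nf_n$ can have $n$ or more zeros in $\mI$ only if
$a_1=\cdots=a_n=0$.
\end{lemma}

\begin{proof}
The assumption for $k=1$ says that $f_1$ has no zero, which settles the case
$n=1$. Let $n\ge2$, and argue by induction. Division by $f_1$ preserves zeros
and their orders, so we may suppose that $f_1=1$.

The $(n-1)$ functions $f_2',\dots,f_n'$ satisfy the assumption of the lemma.
Indeed, suppose that $a_2f_2'+\cdots+a_kf_k'$ vanishes to order at least $(k-1)$
at $c$. Its primitive vanishing at $c$ has the form $a_1+a_2f_2+\cdots+a_kf_k$,
and vanishes there to order at least $k$. Hence all the $a_j$ are zero.

If $F$ has at least $n$ zeros, then $F'=a_2f_2'+\cdots+a_nf_n'$ has at least
$(n-1)$ zeros, by Rolle's theorem. The induction hypothesis gives
$a_2=\cdots=a_n=0$. The constant $F=a_1$ has a zero, so that $a_1=0$ as well.
\end{proof}

\section{The Dirichlet Sturm-Liouville operator}\label{S-sl}

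\subsection{The order of a zero}

\begin{proposition}\label{P-order}
If $U\in E_n$ vanishes to order at least $n$ at a point $c\in\mI$, then $U=0$.
\end{proposition}

\begin{proof}
Fix a smooth function $\chi$ on $\R$, equal to $1$ on $]-\infty,0]$ and to $0$
on $[1,\infty[$. For $0<\eps<1-c$, let
\[
f_\eps(x)=\chi\Big(\frac{x-c}{\eps}\Big)\,U(x)\,.
\]
This function coincides with $U$ near $0$, and is zero near $1$, so that all the
functions $\hh^jf_\eps$, $j\ge0$, vanish at $0$ and $1$. Applying
\eqref{E-green} repeatedly, we get
$\langle A_nf_\eps,h_k\rangle=p_n(\lambda_k)\,\langle f_\eps,h_k\rangle$, and
Parseval's identity gives
\begin{equation}\label{E-energy}
\langle A_nf_\eps,f_\eps\rangle
=\sum_{k>n}p_n(\lambda_k)\,\langle f_\eps,h_k\rangle^2\,.
\end{equation}

The left hand side is $O(\eps)$. Indeed, $A_nU=0$, so that $A_nf_\eps$ vanishes
outside $[c,c+\eps]$. On this interval, $U^{(j)}=O(\eps^{n-j})$ for
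$0\le j\le 2n$, by Taylor's formula when $j<n$, and because $U^{(j)}$ is bounded
when $j\ge n$. By Leibniz's rule, $f_\eps^{(j)}=O(\eps^{n-j})$ as well. We are
therefore integrating the product of $A_nf_\eps=O(\eps^{-n})$ and
$f_\eps=O(\eps^{n})$ over an interval of length~$\eps$.

As $\eps\to0$, the function $f_\eps$ converges uniformly to the continuous
function $f$ equal to $U$ on $[0,c]$, and to $0$ on $[c,1]$. The coefficients
$p_n(\lambda_k)$ in \eqref{E-energy} are positive, so that
$\langle f,h_k\rangle=0$ for every $k>n$. This means that $f\in E_n$. Since $f$
vanishes on $]c,1[$, \eqref{E-cauchy} gives $f=0$. Thus $U$ vanishes on $]0,c[$,
and \eqref{E-cauchy} gives $U=0$.
\end{proof}

\subsection{Upper and lower bounds}

\begin{proof}[Proof of Assertion~3a]
Proposition~\ref{P-order}, applied to $E_1,\dots,E_n$, shows that the linearly
independent functions $h_1,\dots,h_n$ satisfy the assumption of
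Lemma~\ref{L-rolle}.
\end{proof}

\begin{proof}[Proof of Assertion~3b]
By Assertion~3a, $U$ has finitely many zeros in $\mI$. Let $z_1,\dots,z_M$,
$M\ge0$, be those at which it changes sign. Since $\dim E_{M+1}=M+1$, some
nonzero $V\in E_{M+1}$ vanishes at all the $z_i$. By Assertion~3a, these zeros
of $V$ are simple, and there are no others in $\mI$. The product $UV$ therefore
has a constant strict sign outside a finite set, and $\langle U,V\rangle\ne0$.
As $U$ is orthogonal to $h_k$ for $k<m$, we must have $M+1\ge m$.
\end{proof}

\begin{proof}[Proof of Assertion~2]
Take $m=n=j$ in Assertions~3a and~3b.
\end{proof}

This completes the proof of Theorem~\ref{T-sturm}.

\subsection{Slater determinants}

The strong upper bound of \cite[Subsection~6.4]{BHG} also identifies the
combinations which have the largest possible number of zeros. We recover this by
linear algebra. Let $\vec h$ be the column vector with entries $h_1,\dots,h_n$.
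Given points $c_1<\cdots<c_p$ in $\mI$, and positive integers $k_1,\dots,k_p$,
let $H$ be the matrix with columns
\[
\vec h(c_1),\dots,\vec h^{(k_1-1)}(c_1),\ \dots\ ,
\vec h(c_p),\dots,\vec h^{(k_p-1)}(c_p)\,.
\]

\begin{corollary}\label{C-slater}
With this notation, the following properties hold.
\begin{enumerate}
\item If $k_1+\cdots+k_p=n$, then $\det H\neq0$. In particular, the Slater
determinant $\det\big(h_i(x_j)\big)$ does not vanish for $0<x_1<\cdots<x_n<1$.
\item If $k_1+\cdots+k_p=n-1$, the function $D(x)=\det\big(H,\vec h(x)\big)$
belongs to $E_n$, has a zero of order exactly $k_i$ at each $c_i$, and has no
other zero in $\mI$. Any $U\in E_n$ which vanishes to order at least $k_i$ at
each $c_i$ is a constant multiple of $D$.
\end{enumerate}
\end{corollary}

\begin{proof}
\emph{Assertion~1.} A nontrivial linear relation between the rows of $H$ would
give a nonzero element of $E_n$ with at least $n$ zeros.

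\emph{Assertion~2.} Expansion along the last column shows that $D\in E_n$. For
$\ell<k_i$, the determinant $D^{(\ell)}(c_i)$ has two equal columns, and so
vanishes. By the first assertion, $D(x_0)\neq0$ for any $x_0\in\mI$ distinct
from the $c_i$. By the upper bound, the order of $D$ at $c_i$ is then exactly
$k_i$. Finally, $D(x_0)\,U-U(x_0)\,D$ is an element of $E_n$ with at least $n$
zeros, and hence is zero.
\end{proof}

\begin{remarks}
(i) The boundary condition is only used through the spectral theorem and
Green's formula. The proof thus applies, in $L^2(\mI,G\,dx)$, to the operator
$y\mapsto G^{-1}\big(-(Ky')'+Ly\big)$, with $K,G,L$ smooth and $K,G>0$ on
$[0,1]$, and with Dirichlet, Neumann or Robin conditions at either endpoint. It
gives the same bounds for the zeros in $\mI$.\\
(ii) Let $S$ be a set of $n$ positive integers such that
$p(\lambda)=\prod_{j\in S}(\lambda-\lambda_j)$ is nonnegative at every
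eigenvalue. Replace $p_n$ by $p$, and $E_n$ by the span of the $h_j$, $j\in S$,
in the proof of Proposition~\ref{P-order}. We find that the Wronskian of these
functions has no zero in $\mI$. This is the sufficiency part of the Krein-Adler
theorem \cite{Kre,Adl} for problem~\eqref{E-pb}.
\end{remarks}

\end{document}
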